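\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Index of slc singularities of bounded coregularity]
{Index of semi-log canonical singularities of bounded coregularity}
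\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Cartier index of a semi-log canonical pair at a closed log
canonical center in terms of its coregularity and its Weil index $\lambda$
alone. The dimension is arbitrary, and the singularity need not be isolated or
normal. With $m=\lcm(\lambda,2)$, the index divides $m$ in coregularity $0$,
and it is at most $m(2m-1)$ in coregularity $1$. The latter value is attained
for every even $\lambda$. The same bounds hold near a fiber of a log
Calabi--Yau fibration over any base. We give applications to deformations,
to automorphisms, and to pluricanonical sections of stable pairs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $x$ be a closed point which is a log canonical center of a semi-log
canonical (slc) pair $(X,B)$. Its \emph{coregularity} is the least dimension of
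a stratum over $x$ on a dlt modification of the normalization. For example,
cusps and degenerate cusps have coregularity $0$, and simple elliptic
singularities have coregularity $1$.

We show that this number, together with the denominators of $B$, controls the
Cartier index of $K_X+B$ at $x$.

\subsection{Index conjectures}
The global index conjecture predicts that a log Calabi--Yau pair of given
dimension and coefficients has bounded index. It has recently been proved, also
for slc pairs, in the preprints \cite{OAI26,HLS26}. Filipazzi, Mauri, and Moraga
discovered that the dimension is irrelevant in coregularity $0$: the index then
divides $\lcm(\lambda,2)$, where $\lambda$ is the Weil index \cite{FMM22}; see
also \cite[Appendix B]{ABB23}. In coregularity $1$, the bound $120\lambda^2$ is
proved in \cite{FFMP25}. For normal projective pairs of any bounded
coregularity, a bound independent of the dimension is given in \cite{HLS26}.

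The local counterpart is Shokurov's conjecture that the index of a singularity
is bounded once the dimension and the minimal log discrepancy are fixed. When
the minimal log discrepancy is $0$, it was studied by Ishii \cite{Ish00} for
isolated singularities and by Fujino \cite{Fuj01} for pairs with standard
coefficients. For arbitrary rational coefficients, \cite{FMM22} treats normal
germs of coregularity $0$ which are dlt outside the closed point.

\subsection{Main Theorem}
We treat the local and the global problem together. A \emph{log Calabi--Yau
germ} $(X/Z\ni z,B)$ consists of an slc pair $(X,B)$, a projective morphism
$X\to Z$, and a closed point $z\in Z$ with nonempty connected fiber, such that
$K_X+B\sim_\qq 0$ over a neighborhood of $z$. Its \emph{index} is the least
$I>0$ with $I(K_X+B)\sim 0$ over some neighborhood of $z$. See
Definition~\ref{def:coreg} for its coregularity.

\begin{introthm}\label{thm:main}
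For all integers $c\geq 0$ and $\lambda\geq 1$, there is an integer
$I(c,\lambda)$ with the following property. Let $(X/Z\ni z,B)$ be a log
Calabi--Yau germ of coregularity $c$, of any dimension, with $\lambda B$
integral. Then its index divides $I(c,\lambda)$. Moreover, setting
$m=\lcm(\lambda,2)$:
\begin{enumerate}
\item[(i)] if $c=0$, the index divides $m$; and
\item[(ii)] if $c=1$, the index divides $mr$ for some $1\leq r\leq 2m-1$.
\end{enumerate}
\end{introthm}

Parts (i) and (ii) do not depend on \cite{OAI26,HLS26}. For general $c$, we use
one result of these papers, Theorem~\ref{thm:brep} below, and only in dimension
$c$. When $Z$ is a point, (i) is the theorem of \cite{FMM22} for usual slc
pairs, and (ii) improves the bound of \cite{FFMP25} for usual pairs.

\subsection{Index of semi-log canonical singularities}
The case $Z=X$ gives Shokurov's conjecture for minimal log discrepancy $0$, with
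the coregularity in place of the dimension.

\begin{introcor}\label{cor:local}
Let $(X,B)$ be an slc pair with $\lambda B$ integral, and let $x\in X$ be a
closed point of coregularity $c$. Then $I(c,\lambda)(K_X+B)$ is Cartier at $x$.
If $c=0$, then $\lcm(\lambda,2)(K_X+B)$ is Cartier at $x$.
\end{introcor}

No condition is imposed on the singularities near $x$. By
Example~\ref{ex:sharp}, the value $m(2m-1)$ occurs in coregularity $1$.

\subsection{Degenerations}
Calabi--Yau varieties with a maximal degeneration have index at most $2$
\cite{FMM22}. The same phenomenon occurs for singularities.

\begin{introcor}\label{cor:deg}
Let $(\mathcal X,\mathcal B)\to C$ be a locally stable family over a smooth
curve, with $\lambda\mathcal B$ integral. Let $x$ be a closed point of
coregularity $c$ of a fiber $(\mathcal X_0,\mathcal B_0)$. Then
$I(c,\lambda)(K_{\mathcal X}+\mathcal B)$ is Cartier near $x$. In particular, if
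$c=0$ and $\mathcal B=0$, all fibers have index at most $2$ near $x$.
\end{introcor}

\subsection{Group actions}
Theorem~\ref{thm:main} is deduced from a statement about automorphisms, which
are allowed to have infinite order.

\begin{introthm}\label{thm:aut}
Let $(X/Z\ni z,B)$ be a log Calabi--Yau germ of coregularity $c$. Let $m$ be an
even positive integer with $mB$ integral, and let $\Omega$ be a generator of
$\omega_X^{[m]}(mB)$. Let $g$ be an automorphism of $(X,B)$ preserving the fiber
over $z$, and let $\zeta\in\cc^*$ be the value of the unit $g^*\Omega/\Omega$ on
this fiber. Then there are a projective klt pair $(S,B_S)$ of dimension $c$ with
$m(K_S+B_S)\sim 0$, and a crepant birational self-map of $(S,B_S)$ acting on
$H^0(S,m(K_S+B_S))$ by $\zeta$. In particular, $\zeta=1$ if $c=0$.
\end{introthm}

\subsection{Pluricanonical sections}
The local bound produces global sections in a degree independent of the
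dimension and of the volume.

\begin{introcor}\label{cor:sections}
Let $(X,B)$ be a projective log canonical pair with $K_X+B$ ample and $\lambda B$
integral. Let $x_1,\dots,x_s$ be distinct closed points of coregularity $c$, and
set $I=I(c,\lambda)$. Then the evaluation map
\[
H^0(X,\oo_X(I(K_X+B)))\longrightarrow
\bigoplus_{i=1}^s\oo_X(I(K_X+B))\otimes\kappa(x_i)
\]
is surjective. In particular, if $B$ is reduced, then $h^0(X,2(K_X+B))$ is at
least the number of points of coregularity $0$.
\end{introcor}

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}
Let $r$ be the order of $m(K_X+B)$ near the fiber. On the associated cyclic
cover, the fiber is still connected and $\mu_r$ scales a generating
$m$-canonical form by a faithful character. We show that all residues of this
form along minimal strata are birationally equivalent. Hence one residue is
birationally equivalent to its multiple by a primitive $r$-th root of unity.
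This bounds $r$ in dimension $c$. We never need to track coefficients under
adjunction or to lift sections.

The use of cyclic covers and pluricanonical representations for local indices is
due to Ishii and Fujino \cite{Ish00,Fuj01}. Sources, $\pp^1$-links, and their
compatibility with residues are due to Koll\'ar \cite[Chapter 4]{Kol13}. The
residue argument in the projective case of coregularity $0$ appears in
\cite{FMM22}, where it is credited to Koll\'ar, and in
\cite[Appendix B]{ABB23}. Our contribution is to carry it out in a fixed even
degree for non-normal pairs over an arbitrary base.

\begin{remark}
These results fall short of Shokurov's conjecture. Nothing is proved here about
klt singularities with a given positive minimal log discrepancy, which is its
central case. For non-klt singularities outside the range considered here, see
the counterexample of Nakamura and Shibata \cite{NS26}.
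\end{remark}

\section{Notation}

Schemes are quasi-projective over $\cc$, and boundaries have rational
coefficients. We follow \cite{Kol13} for singularities of pairs. In particular,
an slc pair is $S_2$ and nodal in codimension $1$, and no component of $B$ lies
in the conductor. The \emph{Weil index} is the least $\lambda>0$ with $\lambda B$
integral. A flat family $(\mathcal X,\mathcal B)\to C$ is \emph{locally stable}
if $(\mathcal X,\mathcal B+\mathcal X_t)$ is slc for all closed $t\in C$.

A \emph{dlt model} of $(X,B)$ is a projective crepant dlt modification
$(Y,B_Y)$ of the normalization of $X$, whose boundary includes the conductor. It
may be disconnected. Its \emph{strata} are its log canonical centers and its
irreducible components. Each stratum $S$ is normal and carries a dlt pair
$(S,B_S)$ by adjunction. The strata of $(S,B_S)$ are the strata of $Y$ contained
in $S$ \cite[\S4.2]{Kol13}.

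\begin{definition}[Coregularity]\label{def:coreg}
Let $(X/Z\ni z,B)$ be a log Calabi--Yau germ with a dlt model $(Y,B_Y)$. A
\emph{source} is a stratum which is contained in the fiber over $z$ and is
minimal for inclusion. The \emph{coregularity} of the germ is the least
dimension of a source, or $\infty$ if there is none. The coregularity of a closed
point $x\in X$ is that of $(X/X\ni x,B)$.
\end{definition}

The coregularity does not depend on the dlt model, by Lemma~\ref{lem:rank}. For
a source $S$, the pair $(S,B_S)$ is projective and klt.

Let $m$ be even, and let $\Omega$ be a rational $m$-canonical form on $Y$ with
$\ddiv\Omega=-mB_Y$. Its Poincar\'e residue $\Res_S\Omega$ along a stratum $S$ is
well defined, and
\begin{equation}\label{eq:div}
\ddiv(\Res_S\Omega)=-mB_S;
\end{equation}
see \cite[4.18]{Kol13}. Thus $mB_S$ is integral and $m(K_S+B_S)\sim0$.

\begin{definition}
Two nonzero rational $m$-canonical forms $\eta$ on $S$ and $\eta'$ on $S'$ are
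\emph{equivalent}, written $\eta\approx\eta'$, if $\eta=\varphi^*\eta'$ for some
birational map $\varphi\colon S\dashrightarrow S'$.
\end{definition}

No scalar is allowed in this definition. If $\ddiv\eta=-mB_S$ and
$\ddiv\eta'=-mB_{S'}$, then $\varphi$ is crepant: on a common resolution, both
crepant boundaries equal $-\frac1m\ddiv\eta$.

\section{Preliminaries}

\subsection{Links and pluricanonical representations}
We recall the two main external inputs.

\begin{theorem}[{\cite[Theorem 4.40]{Kol13}}]\label{thm:link}
Let $(Y,B_Y)$ be dlt, let $f\colon Y\to Z$ be projective with
$K_Y+B_Y\sim_{\qq,f}0$, and assume that $f^{-1}(z)$ is connected. Let $S$ be
minimal among the strata meeting $f^{-1}(z)$. Then every stratum meeting
$f^{-1}(z)$ contains a stratum which is $\pp^1$-linked to $S$.
\end{theorem}

Two strata are $\pp^1$-linked if they are joined by a chain of direct links. We
use the following properties of a direct link between $S_1$ and $S_2$. Both are
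divisors on a stratum $W$ with $f(W)=f(S_1)=f(S_2)$. Moreover, $(W,B_W)$ is
crepant birational to a pair fibered over a variety $T$ with generic fiber
$(\pp^1,\{0\}+\{\infty\})$, and $S_1$ and $S_2$ correspond to the two sections.

\begin{theorem}[{\cite[Theorem 6.1]{OAI26}, \cite[Corollary 1.5(i)]{HLS26}}]
\label{thm:brep}
For positive integers $c$ and $m$, there is an integer $N(c,m)>0$ with the
following property. If $(S,B_S)$ is a projective klt pair of dimension $c$ with
$m(K_S+B_S)\sim0$, then every crepant birational self-map acts on
$H^0(S,m(K_S+B_S))$ by a root of unity of order dividing $N(c,m)$.
\end{theorem}

We put $N(0,m)=1$, and define
\[
I(c,\lambda)=m\,N(c,m),\qquad m=\lcm(\lambda,2).
\]

\subsection{Residues along valuations}
Automorphisms need not lift to a given dlt model. We therefore describe residues
without reference to a model. The construction is the usual one with logarithmic
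differentials of a valued field.

Let $K$ be the function field of an $n$-dimensional variety, and let $v$ be a
real valuation of $K/\cc$. Denote its ring, residue field, and value group by
$\oo_v$, $\kappa(v)$, and $\Gamma_v$. By the \emph{rank} of $v$ we mean
$k=\dim_\qq\Gamma_v\otimes\qq$. Assume that $v$ is \emph{Abhyankar}, that is,
$\kappa(v)$ has transcendence degree $n-k$. Then there are a smooth model, a
point $\xi$ on it, and regular parameters $x_1,\dots,x_k$ at $\xi$, such that $v$
is monomial in the $x_i$ with $\qq$-linearly independent weights
\cite[\S3]{JM12}. In particular, $\kappa(v)=\kappa(\xi)$, and the $v(x_i)$ form a
basis of $\Gamma_v$. We allow the trivial valuation, for which $k=0$.

Let $\Lambda_v\subset\Omega_{K/\cc}$ be the $\oo_v$-module generated by the forms
$\dlog h$ with $h\in K^*$.

\begin{lemma}\label{lem:lattice}
The module $\Lambda_v$ is free of rank $n$, and there is an exact sequence
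\begin{equation}\label{eq:ses}
0\to\Omega_{\kappa(v)/\cc}\to\Lambda_v\otimes\kappa(v)
\to\Gamma_v\otimes_\zz\kappa(v)\to0.
\end{equation}
The first map sends $\dlog\bar u$ to $\dlog u$ for $u\in\oo_v^*$. The second sends
$\dlog h$ to $v(h)\otimes1$.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_{n-k}\in\oo_\xi^*$ lifting a transcendence basis of
$\kappa(\xi)$. The forms $\dlog x_i$ and $\dlog y_j$ are a basis of
$\Omega_{K/\cc}$. The dual derivations $x_i\partial_{x_i}$ and
$y_j\partial_{y_j}$ preserve $\oo_\xi$ and all monomial ideals in the $x_i$, so
they do not decrease $v$. Hence every $\dlog h$ has coefficients in $\oo_v$, and
these forms are a basis of $\Lambda_v$.

Since the weights are independent, any $h\in K^*$ can be written as
$h=x^au(1+e)$ with $a\in\zz^k$, $u\in\oo_\xi^*$, and $v(e)>0$. The coefficients of
$\dlog(1+e)$ have positive value, and so does $x_i\partial_{x_i}u$. Thus, in
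$\Lambda_v\otimes\kappa(v)$,
\[
\dlog h=\sum_i a_i\dlog x_i
+\sum_j\frac{\bar y_j\,\partial_{\bar y_j}\bar u}{\bar u}\,\dlog y_j .
\]
This formula gives \eqref{eq:ses}.
\end{proof}

The group $\bigwedge^k\Gamma_v$ has a generator which is unique up to sign. For
even $m$, the sequence \eqref{eq:ses} therefore gives a canonical map
\[
\Res_v\colon(\det\Lambda_v)^{\otimes m}\longrightarrow
(\det\Omega_{\kappa(v)/\cc})^{\otimes m}.
\]
It commutes with isomorphisms of valued fields over $\cc$. In the coordinates
above, it is the Poincar\'e residue at $\xi$.

\subsection{Coregularity and finite covers}
Let $(Y,B_Y)$ be a dlt pair, projective over $Z$, with $\ddiv\Omega=-mB_Y$. For an
Abhyankar valuation $v$ centered on $Y$, write $\Omega=h\,e$, where $e$ generates
$(\det\Lambda_v)^{\otimes m}$. The log discrepancy of $v$ is $v(h)/m$. We call $v$
an \emph{lc place over $z$} if this number is $0$ and the center of $v$ lies over
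$z$. As the pair is dlt, these are exactly the monomial valuations, with positive
weights, at the generic points of the strata in the fiber; see
\cite[\S5]{JM12}.

\begin{lemma}\label{lem:rank}
Let $n=\dim Y$, and let $c$ be the least dimension of a stratum contained in the
fiber over $z$. The largest rank of an lc place over $z$ is $n-c$. If $v$ has this
rank, then its center is a stratum $S$ of dimension $c$, we have
$\kappa(v)=\cc(S)$, and $\Res_v\Omega=\Res_S\Omega$ for even $m$.
\end{lemma}

\begin{proof}
A monomial valuation at a stratum of codimension $k$ has rank at most $k$, with
equality exactly when its weights are $\qq$-linearly independent. In that case,
we compute $\kappa(v)$ and $\Res_v$ using local equations of the boundary
components through the stratum.
\end{proof}

\begin{lemma}\label{lem:birational}
Let $(W,B_W)$ and $(W',B_{W'})$ be irreducible dlt pairs, projective over $Z$. Let
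$m$ be even, and let $\eta$ and $\e'$ be $m$-canonical forms with divisors
$-mB_W$ and $-mB_{W'}$. Assume that a birational map over $Z$ identifies $\eta$
with $\eta'$, and that $W$ has a stratum in the fiber over $z$. Then there are
sources $S\subset W$ and $S'\subset W'$ with $\Res_S\eta\approx\Res_{S'}\eta'$.
\end{lemma}

\begin{proof}
The two pairs have the same lc places over $z$. Apply Lemma~\ref{lem:rank} on both
models to one of largest rank.
\end{proof}

The following lemma is a relative form of a result of \cite{FMM22}.

\begin{lemma}\label{lem:finite}
Let $(\widetilde X/Z\ni z,\widetilde B)\to(X/Z\ni z,B)$ be a finite surjective
crepant morphism of log Calabi--Yau germs, \'etale in codimension $1$. Then the
two germs have the same coregularity.
\end{lemma}

\begin{proof}
Let $\tilde v$ be a valuation on a component of $\widetilde X$, with restriction
$v$. The index $[\Gamma_{\tilde v}:\Gamma_v]$ and the degree
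$[\kappa(\tilde v):\kappa(v)]$ are finite. Hence the two valuations have the same
rank, and one is Abhyankar if and only if the other is. In that case,
\eqref{eq:ses} and Nakayama's lemma give
$\Lambda_{\tilde v}=\Lambda_v\otimes\oo_{\tilde v}$, because the characteristic is
$0$. Applying this to a generator of a multiple of $K_X+B$, we see that
$\tilde v$ is an lc place over $z$ if and only if $v$ is. Every $v$ has an
extension, so Lemma~\ref{lem:rank} concludes the proof.
\end{proof}

\section{Residues on semi-log canonical pairs}

We now compare the residues along different sources and prove
Theorem~\ref{thm:aut}.

\begin{proposition}\label{prop:residues}
Let $(X/Z\ni z,B)$ be a log Calabi--Yau germ of finite coregularity $c$, with a
dlt model $(Y,B_Y)$. Let $m$ be even with $mB$ integral, and let $\Omega$ generate
$\omega_X^{[m]}(mB)$. Then $\Res_{S_1}\Omega\approx\Res_{S_2}\Omega$ for any two
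sources $S_1$ and $S_2$. In particular, all sources have dimension $c$.
\end{proposition}

\begin{proof}
\emph{Step 1: localization.}
We may replace $(Z,z)$ by an \'etale neighborhood with one point over $z$. This
changes neither the sources nor the residues. Splitting the finite part of the
Stein factorization of $Y\to Z$, we may thus assume that each component of $Y$ has
connected fiber over $z$. After shrinking $Z$, every component of $Y$ and of the
strict transform of the conductor meets the fiber.

Then $X$ is connected. Since it is $S_2$, it is connected in codimension $1$. So
any two components of $Y$ are joined by a chain in which consecutive members are
glued along a component of the conductor.

\emph{Step 2: one component.}
Let $Y_1$ be a component of $Y$ containing a source $S$. As $S$ lies in the fiber,
it is minimal among the strata meeting the fiber. By Theorem~\ref{thm:link}, every
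stratum of $Y_1$ meeting the fiber contains a source, and all sources in $Y_1$ are
$\pp^1$-linked.

Consider a direct link $S_1,S_2\subset W$. Write $\cc(W)=\cc(T)(x)$, where
$S_1=\{x=0\}$ and $S_2=\{x=\infty\}$. By \eqref{eq:div}, the divisor of
$\Res_W\Omega$ on the generic fiber over $T$ is $-m(\{0\}+\{\infty\})$. Hence
\[
\Res_W\Omega=(dx/x)^{\otimes m}\otimes\theta
\]
for a rational $m$-canonical form $\theta$ on $T$. Its residues along $S_1$ and
$S_2$ are $\theta$ and $(-1)^m\theta=\theta$. So all sources in $Y_1$ have
equivalent residues.

\emph{Step 3: crossing the conductor.}
Let $Y_1$ be as in Step 2. Suppose that a component $D_1\subset Y_1$ of the strict
transform of the conductor is glued to $D_2\subset Y_2$. The gluing involution
induces a birational map $\tau\colon D_1\dashrightarrow D_2$ over $Z$. Since
$\Omega$ is defined on $X$ and $m$ is even, \cite[Proposition 5.8]{Kol13} gives
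\[
\tau^*\Res_{D_2}\Omega=\Res_{D_1}\Omega .
\]
By Step 2, $D_1$ contains a source. Lemma~\ref{lem:birational} and the
transitivity of residues yield sources $S_1\subset D_1$ and $S_2\subset D_2$ with
$\Res_{S_1}\Omega\approx\Res_{S_2}\Omega$. These are also sources of $Y$. In
particular, Step 2 applies to $Y_2$. We conclude by following the chains of
Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
The unit $g^*\Omega/\Omega$ is constant on the reduced fiber, which is proper and
connected. Let $v$ be an lc place over $z$ of largest rank. Then so is $g_*v$,
possibly on another component of $X$. Let $S$ and $S'$ be their centers on a dlt
model. By Lemma~\ref{lem:rank} and Proposition~\ref{prop:residues},
\[
\zeta\,\Res_S\Omega=\Res_v(g^*\Omega)\approx\Res_{g_*v}\Omega
=\Res_{S'}\Omega\approx\Res_S\Omega .
\]
Thus a birational self-map of $S$ multiplies $\Res_S\Omega$ by $\zeta$. By
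\eqref{eq:div}, this map is crepant for the klt pair $(S,B_S)$, and
$\Res_S\Omega$ spans $H^0(S,m(K_S+B_S))$. If $c=0$, the map is the identity of a
point, so $\zeta=1$.
\end{proof}

\section{Index of log Calabi--Yau germs}

We need two more lemmas before proving the main theorem.

\begin{lemma}\label{lem:cover}
Let $(X/Z\ni z,B)$ be a log Calabi--Yau germ with $mB$ integral. Let $r>0$ be
minimal such that $rm(K_X+B)\sim0$ over a neighborhood of $z$. After shrinking
$Z$, there is a crepant $\mu_r$-cover $(\widetilde X,\widetilde B)\to(X,B)$,
\'etale in codimension $1$, such that:
\begin{enumerate}
\item[(i)] $(\widetilde X/Z\ni z,\widetilde B)$ is a log Calabi--Yau germ; and
\item[(ii)] $\omega_{\widetilde X}^{[m]}(m\widetilde B)$ has a generator on which
$\mu_r$ acts by a faithful character.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisorial sheaf $L=\omega_X^{[m]}(mB)$ is invertible in codimension $1$. Take
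$Z$ affine, fix an isomorphism $L^{[r]}\simeq\oo_X$, and set
\[
\widetilde X=\Spec_X\bigoplus_{i=0}^{r-1}L^{[i]} .
\]
This cover is $S_2$ and \'etale in codimension $1$. With the pulled back boundary
it is slc, and the tautological section gives (ii); see
\cite[\S\S2.3 and 5.2]{Kol13}. It remains to prove that the fiber over $z$ is
connected.

The fiber of $X$ is connected, so $\mu_r$ permutes the connected components of the
fiber of $\widetilde X$ transitively. Suppose that there is more than one. These
components correspond to the points over $z$ of the affine scheme
$\widetilde Z=\Spec H^0(\widetilde X,\oo_{\widetilde X})$, which is finite over
$Z$. On this orbit, choose a nowhere vanishing eigenfunction with nontrivial
character. Lift it to $\widetilde Z$ and project to the same eigenspace.

The result is a section of $L^{[i]}$, for some $0<i<r$, which is a unit on
$\widetilde X$ near the fiber. Over a neighborhood of $z$, it generates $L^{[i]}$
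in codimension $1$, and hence everywhere by the $S_2$ property. This contradicts
the minimality of $r$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $(S,B_S)$ be a projective klt pair of dimension $1$ with $m(K_S+B_S)\sim0$,
where $m$ is even. Every automorphism of $(S,B_S)$ acts on $H^0(S,m(K_S+B_S))$ by
a root of unity of order at most $2m-1$.
\end{lemma}

\begin{proof}
If $S$ has genus $1$, then $B_S=0$, and the automorphism acts on $H^0(S,K_S)$ by
an element of $\mu_4\cup\mu_6$. Its $m$-th power has order at most $3\leq2m-1$.

Let $S=\pp^1$. Since $B_S$ has degree $2$ and coefficients less than $1$, its
support has at least three points. So the automorphism has finite order $e$, and
we may write it as $x\mapsto\epsilon x$ with $\epsilon$ of order $e$. Let $b_0$
and $b_\infty$ be the coefficients of $B_S$ at $0$ and $\infty$. Some other point
has coefficient at least $1/m$, and its orbit has $e$ elements. Hence
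\[
e\leq m(2-b_0-b_\infty).
\]
Expanding a generator at $0$, we see that it is multiplied by
$\epsilon^{m(1-b_0)}$. If $e\leq2m-1$, we are done. Otherwise $e=2m$ and $b_0=0$,
and the multiplier is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $m=\lcm(\lambda,2)$, and let $r$ and $(\widetilde X,\widetilde B)$ be as in
Lemma~\ref{lem:cover}. The index of the germ divides $mr$. By
Lemma~\ref{lem:finite}, the cover has coregularity $c$.

Apply Theorem~\ref{thm:aut} to the cover and a generator of $\mu_r$. We obtain a
projective klt pair $(S,B_S)$ of dimension $c$ with $m(K_S+B_S)\sim0$, and a
crepant birational self-map acting on $H^0(S,m(K_S+B_S))$ by a primitive $r$-th
root of unity. If $c=0$, then $r=1$. If $c=1$, then $r\leq2m-1$ by
Lemma~\ref{lem:curve}. In general, $r$ divides $N(c,m)$ by
Theorem~\ref{thm:brep}, so the index divides $I(c,\lambda)$.
\end{proof}

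\begin{proof}[Proof of Corollary~\ref{cor:local}]
As $K_X+B$ is $\qq$-Cartier, $(X/X\ni x,B)$ is a log Calabi--Yau germ. Its index
is the Cartier index of $K_X+B$ at $x$.
\end{proof}

\section{Applications to degenerations and stable pairs}

\begin{proof}[Proof of Corollary~\ref{cor:deg}]
Let $Y$ be a dlt model of the slc pair $(\mathcal X,\mathcal B+\mathcal X_0)$. By
adjunction, the strict transforms of the components of $\mathcal X_0$ are dlt
pairs, crepant over the normalization of $(\mathcal X_0,\mathcal B_0)$. By
Lemma~\ref{lem:rank}, one of them contains a source over $x$ of dimension $c$.
This is also a source of $Y$. By Proposition~\ref{prop:residues}, applied in a
sufficiently divisible degree, all sources of $Y$ over $x$ have the same
dimension. So $x$ has coregularity $c$ for
$(\mathcal X,\mathcal B+\mathcal X_0)$. Since $\mathcal X_0$ is Cartier,
Corollary~\ref{cor:local} gives the first claim. The second follows by adjunction
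to the fibers.
\end{proof}

For the last corollary, we recall the Ambro--Fujino vanishing theorem
\cite[Theorem 6.3]{Fuj11}. Let $\pi\colon Y\to X$ be a morphism of projective
varieties with $Y$ smooth, and let $\Delta$ be a boundary on $Y$ with simple
normal crossing support. If $M$ is Cartier and $M-K_Y-\Delta$ is $\qq$-linearly
equivalent to the pull-back of an ample $\qq$-divisor, then
$H^1(X,\pi_*\oo_Y(M))=0$.

\begin{proof}[Proof of Corollary~\ref{cor:sections}]
Take a log resolution $\pi\colon Y\to X$ and write $K_Y+B_Y=\pi^*(K_X+B)$. Set
$T=B_Y^{=1}$, and let $T_0$ be the sum of the components of $T$ which map to one
of the $x_i$. We may assume that $\pi(T_0)=\{x_1,\dots,x_s\}$. Define
\[
G=IK_Y+\lceil(I-1)B_Y\rceil+T .
\]
For $b<1$, we have $\lceil(I-1)b\rceil\geq\lfloor Ib\rfloor$, with equality if
$b\geq0$ and $Ib\in\zz$. Hence $G-\lfloor I(K_Y+B_Y)\rfloor$ is effective and
$\pi$-exceptional, and it contains no component of $T$. It follows that
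\[
\pi_*\oo_Y(G)=\oo_X(I(K_X+B)).
\]
By Corollary~\ref{cor:local}, this sheaf is invertible at each $x_i$. A local
generator at $x_i$ pulls back to a section of $\oo_Y(G)$ which does not vanish
along any component of $T_0$ over $x_i$. Therefore $\pi_*\oo_Y(G-T_0)$ is the
subsheaf of sections vanishing at $x_1,\dots,x_s$.

The divisor
\[
\Delta=T-T_0+\lceil(I-1)B_Y\rceil-(I-1)B_Y
\]
is a boundary with simple normal crossing support, and
\[
G-T_0-K_Y-\Delta=(I-1)\pi^*(K_X+B).
\]
Since $I\geq2$, we get $H^1(X,\pi_*\oo_Y(G-T_0))=0$, so the evaluation map is
surjective. The last claim is the case $I(0,1)=2$.
\end{proof}

\section{Examples}

The factor $2$ in Theorem~\ref{thm:main}(i) is already needed for projective
pairs \cite{FMM22}. We show that (ii) is sharp and that the hypotheses are needed.

\begin{example}\label{ex:sharp}
Let $m\geq2$ be even and $r=2m-1$. On $\Af^2$, consider
\[
\Delta=\tfrac1m\ddiv\bigl(x(x^r-y^r)\bigr).
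\]
Its support consists of $2m$ lines through the origin. The blow-up of the origin
is a dlt model. Its exceptional curve carries $2m$ points of coefficient $1/m$, so
the origin has coregularity $1$.

Let $\mu_r$ act with weights $(1,2)$. As $r$ is odd, the action is free outside
the origin. The quotient $(X,B)$ has Weil index $m$, and it has coregularity $1$
by Lemma~\ref{lem:finite}. The generator
\[
\frac{(dx\wedge dy)^{\otimes m}}{x(x^r-y^r)}
\]
has weight $3m-1\equiv m\pmod r$, which is prime to $r$. So $K_X+B$ has index
exactly $m(2m-1)$. Products with $(\Af^1,\{0\})$ give examples in every dimension
at least $2$.
\end{example}

\begin{example}
It is not enough that $x$ lie on a log canonical center. Let $\mu_r$ act on
$(\Af^2,\{y=0\})$ with weights $(1,1)$. The quotient is plt with reduced boundary.
Its index at the origin is $r$, because $dx\wedge dy/y$ has weight $1$.
\end{example}

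\begin{example}
The projective theorem of \cite{FMM22} holds for normal generalized pairs, but its
local analogue does not. Let $x\in X$ be a cusp, with minimal resolution $Y$ and
exceptional cycle $E$. The curve $E$ has a connected cyclic \'etale cover of any
degree $r$. After passing to an \'etale neighborhood of $x$, it extends to a
$\mu_r$-cover of $Y$, defined by a Cartier divisor $M$ with $rM\sim0$.

Take $M$ as the nef part of a generalized pair on $X$ with empty boundary. This
generalized pair has Weil index $1$ and coregularity $0$. Let $M_X$ be the
push-forward of $M$. If $jM_X$ is Cartier at $x$, then $jM$ is its pull-back, by
the negativity lemma. So $\oo_E(jM)$ is trivial, and $r$ divides $j$. Since $K_X$
is Cartier, $K_X+M_X$ has index $r$.
\end{example}

\end{document}
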